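\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Ti}{\mathcal T}

\begin{document}

\title{Broadcasting on regular grids from random Toom contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A bit is placed at the corner of the oriented grid $\N^d$. Every edge flips what it carries with probability $\delta$, and every vertex passes on a Boolean function of what it receives. Makur, Mossel and Polyanskiy conjectured that for $d\geq3$ and small $\delta$, the bit can be recovered arbitrarily far from the corner. To our knowledge, this was not known in any dimension. We prove it for all $d\geq128$ in the strictest form of the model, in which vertices with equally many inputs use the same deterministic function. If the function may also depend on the directions of the inputs, then $d\geq6$ suffices. In dimension three we prove it over a larger finite alphabet, and also for bits, with the majority function at every interior vertex and position dependent functions on the boundary. In each case the error probability is $O(\sqrt\delta)$. The strictest binary form remains open for $3\leq d\leq127$. The bit is stored in a growing saddle, and random Toom contours are used to show that the noise cannot destroy this saddle.
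\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Broadcasting on grids}

Let $\N:=\{0,1,\ldots\}$ and let $e_1,\ldots,e_d$ be the unit vectors of $\Z^d$. The \emph{level} of $v\in\N^d$ is $|v|:=v_1+\cdots+v_d$ and its \emph{support} is $\{i:v_i>0\}$. The \emph{parents} of $v$ are the vertices $v-e_i$ with $i$ in the support, listed in increasing order of $i$. Each vertex $v\neq0$ is given a \emph{gate} $f_v:\{0,1\}^\ell\to\{0,1\}$, where $\ell$ is its number of parents.

Given the gates and a noise level $0<\delta<1/2$, we define random bits $(X(v))_{v\in\N^d}$ as follows. The bit $X(0)$ is uniformly distributed. Every other vertex $v$ receives the bits of its parents, each of them flipped with probability $\delta$, independently for all edges and independently of $X(0)$. It obtains $X(v)$ by applying $f_v$ to the received bits.

Let $\err_k(\delta)$ be the smallest error probability of any estimator of $X(0)$ that is based on $(X(v))_{|v|=k}$. The levels form a Markov chain, so $\err_k(\delta)$ is nondecreasing in $k$. We set
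\begin{equation}\label{err}
\err(\delta):=\lim_{k\to\infty}\err_k(\delta)
\end{equation}
and say that \emph{broadcasting is possible} if $\err(\delta)<1/2$.

We call the gates \emph{homogeneous} if $f_v$ depends only on the number of parents of $v$. They are then described by $d$ functions $f_1,\ldots,f_d$. We call them \emph{face-homogeneous} if $f_v$ depends only on the support of $v$. Since $\N^d\times\{0\}$ contains the parents of all its vertices, any construction of either kind in dimension $d$ also works in all higher dimensions.

\subsection{The conjecture}

Broadcasting on trees is well understood \cite{EKPS00}. It requires levels of exponentially growing size. Makur, Mossel and Polyanskiy \cite{MMP20} showed that on suitable random or expanding graphs, where a vertex can compare several inputs, levels of logarithmic size are enough.

In \cite{MMP22} they turned to regular grids. They conjectured that with homogeneous gates, broadcasting on $\N^2$ is never possible, and proved this for AND and XOR gates. In the same place \cite[Subsection~I-A]{MMP22}, they conjectured that in three or more dimensions broadcasting is possible when $\delta$ is small. This second half of the conjecture is our subject. Jiradilok and Mossel \cite{JM24} have studied a version with real values and Gaussian noise, but for the original problem we know of no positive result in any dimension.

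The conjecture was motivated by Toom's stability theorem \cite{Too80}. With majority gates, the passage from one level of $\N^3$ to the next is Toom's North-East-Center rule. On an infinite plane, this rule remembers forever whether it was started with all zeros or all ones. On $\N^3$, however, only a single bit is given at the start, and the levels are finite. Their boundaries evolve as one-dimensional noisy automata that receive no input from the interior. Toom's rule removes every finite island, so if the boundary loses the bit, error correction can work against us. One-dimensional automata that do remember a bit are known, but they use rules that vary in space and time \cite{Cir78} or an enormous alphabet \cite{Gac01}.

We state four results in Subsections \ref{S:high} and \ref{S:three} and explain their common mechanism in Subsection~\ref{S:saddle}. They rest on one probabilistic estimate, which is stated in Subsection~\ref{S:abstract} and proved in Section~\ref{S:cont} with the random contour method of Swart, Szab\'o and Toninelli \cite{SST25}. Sections \ref{S:rules} and \ref{S:sim} contain the constructions.

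\subsection{Binary gates in high dimensions}\label{S:high}

Our main result proves the conjecture in all sufficiently high dimensions.

\begin{theorem}[Homogeneous gates]\label{T:hom}
For each $d\geq128$, there exist homogeneous gates on $\N^d$ and a constant $C<\infty$ such that $\err(\delta)\leq C\sqrt\delta$ for all $\delta$. In particular, broadcasting is possible for all small $\delta$.
\end{theorem}

Here and below, the gates do not depend on $\delta$, and the bound is obtained by reading a single vertex on each of infinitely many levels. Far fewer dimensions are needed if a vertex knows from which directions its inputs come.

\begin{theorem}[Face-homogeneous gates]\label{T:face}
For each $d\geq6$, there exist face-homogeneous gates on $\N^d$ and a constant $C<\infty$ such that $\err(\delta)\leq C\sqrt\delta$ for all $\delta$.
\end{theorem}

\subsection{Three dimensions}\label{S:three}

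We reach the conjectured dimension three if we enlarge the alphabet. Let the vertices carry letters from a finite set $\Sigma\supset\{0,1\}$, with $X(0)$ still uniform on $\{0,1\}$. With probability $\delta$, an edge replaces its letter by a uniformly chosen different one.

\begin{theorem}[A larger alphabet]\label{T:alph}
Let $|\Sigma|=130$. For each $d\geq3$, there exist homogeneous gates $f_\ell:\Sigma^\ell\to\Sigma$ on $\N^d$ and a constant $C<\infty$ such that $\err(\delta)\leq C\sqrt\delta$ for all $\delta$.
\end{theorem}

We can also keep both the binary alphabet and Toom's rule, and give up homogeneity on the boundary only. We call $v\in\N^3$ \emph{interior} if all its coordinates are positive. \emph{Face $i$} is the set of vertices with $v_i=0$ whose other two coordinates are positive. The \emph{axes} consist of the vertices with exactly one positive coordinate.

\begin{theorem}[Majority gates]\label{T:maj}
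On $\N^3$, let every interior vertex take the majority of its three inputs. Let $(0,1,1)$ and the vertices on the axes copy their first input. Give the remaining vertices $v\neq0$ constant gates, with the values
\begin{equation}\label{bdry}
1_{\{v_3>v_2\}}\ \text{ on face }1,\qquad 0\ \text{ on face }2,\qquad 1_{\{v_1\geq v_2\}}\ \text{ on face }3.
\end{equation}
Then there exists a constant $C<\infty$ such that $\err(\delta)\leq C\sqrt\delta$ for all $\delta$.
\end{theorem}

\subsection{Saddles}\label{S:saddle}

Consider the gates of Theorem~\ref{T:maj}, at first without noise. Each level is a triangle, and (\ref{bdry}) divides its boundary into four arcs that carry zeros and ones in turn. Either the ones or the zeros can be joined through the middle. We will see that the initial bit decides which of the two happens.

An interior vertex agrees with at least two of its parents. We can therefore trace its value back along a path, and in each step we may forbid one direction of our choice. This allows us to steer a path of zeros along the surface $v_1\vee v_3=20v_2$, which meets the boundary only where it carries ones. Likewise, we can steer a path of ones along the plane $v_1=v_3$, which meets the boundary only where it carries zeros. The vertices
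\begin{equation}\label{wn}
w_n:=(20n,n,20n)
\end{equation}
lie on both surfaces. Whatever value $w_n$ has, we can trace it back to the corner.

To turn this into proofs, we need three things. First, noise takes away our choice in some steps, and we must show that these steps form a small fraction of \emph{every} path. Second, face-homogeneous gates cannot simply prescribe the pattern (\ref{bdry}). We use auxiliary automata, called comparators, that locate a cone around the second axis, and we force zeros there. Third, a homogeneous gate does not know which face it is on. We use extra coordinates to tell it.

\subsection{An abstract bound}\label{S:abstract}

Let $F\subset\N^3$ be a set of \emph{faults}, i.e., of vertices where the rule may be violated. The following sets will contain the errors that the faults produce by themselves. For $j,s\in\{1,2,3\}$, let
\begin{equation}\label{Ajs}
A^j_s:=\{e_i:i\neq s\}\cup\{e_i+e_j:i\neq s\}.
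\end{equation}
We define $Z_j\subset\N^3$ by recursion on the level: $u\in Z_j$ if $u\in F\cup(F+e_j)$, or if for each $s$ there is a $y\in A^j_s$ with $u-y\in Z_j$. Outside Section~\ref{S:cont}, we only use the following immediate consequence:
\begin{equation}\label{Z}
\text{if $u\in F$ or two parents of $u$ lie in $Z_j$, then $u\in Z_j$ and $u+e_j\in Z_j$.}
\end{equation}

A vertex is \emph{spoiled} if it or one of its parents lies in $Z_1\cup Z_2\cup Z_3$. A \emph{path} is a sequence of vertices in which each one after the first is a parent of the one before. We call $F$ \emph{$\eps$-sparse} if for all $v\in\N^3$, every path that starts in $v$ contains at most $\eps|v|$ spoiled vertices.

\begin{theorem}[Spoiled vertices along paths]\label{T:sparse}
For each $\eps>0$, there exists a $C<\infty$ with the following property. If $F$ contains the vertices of $\N^3$ independently, each with probability at most $p$, then
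\begin{equation}\label{sparse}
\P\big[F\text{ is not $\eps$-sparse}\big]+\sup_{w\in\N^3}\P\big[w\text{ is spoiled}\big]\leq C\sqrt p.
\end{equation}
\end{theorem}

\subsection{Discussion and open problems}

Our results do not cover the whole conjecture. For gates that are both binary and homogeneous, the dimensions $3\leq d\leq127$ remain open. We have not optimised the number 128, and our constants $C$ are extremely large.

In particular, we do not decide the three-dimensional majority model discussed in \cite{MMP22}, whose boundary gates differ from ours. We suspect that majority gates on $\N^3$ need a boundary with at least four alternating arcs, and hence that the conjecture in its strictest form may fail for $d=3$. We have no proof of this.

The contours we use are those of Toom \cite{Too80}, in the form given to them in \cite{SST24}. From \cite{SST25} we take the way of summing over them: a Markovian construction yields a subprobability measure on contours, and an exponential tilt by a polar function moves the entropy of the edges to the sinks. Our setting is simpler than theirs, and Toom's original counting could be substituted in this step. What we add in Section~\ref{S:cont} is the passage from one contour to a string of contours along an arbitrary path. Tracing wrong values backwards is in the spirit of disagreement percolation \cite{BM94}. The saddle is a discrete analogue of the fattening of a cross in level set flows \cite{ES91}.

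\section{Random Toom contours}\label{S:cont}

\subsection{Presence of contours}

In this section we prove Theorem~\ref{T:sparse}. Until Subsection~\ref{S:string} we fix $j$ and write $A_s:=A^j_s$ and $\Delta:=A_1\cup A_2\cup A_3$. Note that $|\Delta|=6$.

A \emph{Toom graph} is a finite directed graph in which every edge has a \emph{charge} in $\{1,2,3\}$, and every vertex is of one of three kinds. A \emph{source} has one outgoing edge of each charge and no incoming edges. A \emph{sink} has one incoming edge of each charge and no outgoing edges. An \emph{internal vertex} has one incoming and one outgoing edge, of the same charge. We also allow the \emph{trivial} graph, which has no edges and a single vertex that counts as a source and as a sink. Following the edges of any one charge gives a bijection from the sources to the sinks.

\begin{defi}
A \emph{contour} rooted at $z\in\N^3$ consists of a connected Toom graph, a distinguished source called the \emph{root}, and a map $\psi$ from its vertices to $\{u\in\N^3:u\leq z\}$, such that:
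\begin{enumerate}
\item the root is mapped to $z$, and distinct sinks have distinct images,
\item if $(x,x')$ is an edge of charge $s$, then its \emph{displacement} $\psi(x)-\psi(x')$ lies in $A_s$ if $x$ is internal or the root, and in $\Delta$ otherwise.
\end{enumerate}
It is \emph{present} if all its sinks are mapped into $F\cup(F+e_j)$. We write $\Ti^j_z$ for the set of contours rooted at $z$, up to isomorphism, and $n(T)$ and $m(T)$ for the numbers of sinks and edges of a contour $T$.
\end{defi}

The next theorem is a special case of \cite[Thm~23]{SST24}, which is restated in \cite[Subsection~2.2]{SST25}.

\begin{theorem}[Presence of a contour]\label{T:pres}
If $z\in Z_j$, then some $T\in\Ti^j_z$ is present.
\end{theorem}

To obtain it, apply the cited theorem to the following automaton on $\Z^3$. Outside the box $\{0\leq u\leq z\}$ it uses the constant map one. At points of the box that lie in $F\cup(F+e_j)$ it uses the constant map zero. At all other points $u$ it uses the map $x\mapsto\bigvee_s\bigwedge_{y\in A_s}x(u-y)$. The zeros of its unique trajectory are the points of $Z_j$ in the box. The cited theorem gives further restrictions on overlapping vertices, which we do not need.

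\subsection{Markovian construction of contours}

The construction in the following proof is a simplified form of the one in \cite[Section~3]{SST25}.

\begin{lemma}[Random contour]\label{L:nu}
The weights $\nu(T):=18^{-m(T)}$ form a subprobability measure on the nontrivial contours in $\Ti^j_z$.
\end{lemma}

\begin{proof}
We grow a random graph with a map $\psi$ into $\Z^3$, using a queue of tasks. A task is a pair of a vertex and a charge. Initially there is only the root, placed at $z$, with tasks of charges 1 and 2. In each step we remove the first task $(x,s)$ from the queue and draw $(y,\omega)$ uniformly from $\Delta\times\{1,2,3\}$.
\begin{itemize}
\item If $s\in\{1,2\}$, we add an edge of charge $s$ from $x$ to a vertex at $\psi(x)-y$. If $\omega=1$, this is a new internal vertex, which gets a task of charge $s$. Otherwise it is a sink. We use the existing sink at that position if there is one, and else create a new sink with a task of charge 3.
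\item If $s=3$, we add an edge of charge 3 into $x$ from a vertex at $\psi(x)+y$. If $\omega=1$, this is a new internal vertex with a task of charge 3. If $\omega=2$, it is a new source with tasks of charges 1 and 2. If $\omega=3$, it is the root, and the construction fails unless $\psi(x)+y=z$.
\end{itemize}
We stop when the queue is empty. It suffices to show that each nontrivial contour $T$ is produced with probability at least $18^{-m(T)}$.

Suppose that the graph built so far is part of $T$. Then at least one of the 18 outcomes adds the edge of $T$ that belongs to the current task. Indeed, sinks are identified by their positions. An internal vertex, or a source other than the root, can be reached through only one of its edges, so it is new when it is reached. No edge is added twice.

It remains to check that all of $T$ has been found when the queue is empty. Let $S$ and $S'$ be the sets of sources and sinks found by then. Charges 1 and 2 each map $S$ injectively into $S'$, and charge 3, followed backwards, maps $S'$ injectively into $S$. All three maps are therefore bijections. Hence every edge of $T$ at a vertex that was found has been added, and the claim follows since $T$ is connected.
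\end{proof}

\subsection{Tilting by a polar function}

\begin{lemma}[Peierls sum with an exponential moment]\label{L:Pei}
Let $\theta\geq1$ and $0\leq q\leq(18\theta)^{-15}$. Then
\begin{equation}
\sum_{T\in\Ti^j_z}q^{n(T)}\theta^{m(T)}\leq2q.
\end{equation}
\end{lemma}

\begin{proof}
Define linear functions on $\Z^3$ by
\begin{equation}
L_j(y):=3(y_1+y_2+y_3)-5y_j,\qquad L_s(y):=(y_1+y_2+y_3)-5y_s\quad(s\neq j).
\end{equation}
They form a polar function, i.e., $L_1+L_2+L_3=0$. From (\ref{Ajs}) we see that $L_s\geq1$ on $A_s$ and $L_s\geq-4$ on $\Delta$, for each $s$.

For an edge $e$ of a contour, with charge $s$ and displacement $y$, write $L(e):=L_s(y)$. In the sum $\sum_eL(e)$, the contributions of the internal vertices cancel, and each source or sink $x$ contributes $\pm\sum_sL_s(\psi(x))=0$. So the sum is zero. Moreover, $L(e)\geq1$ except possibly for the $3(n(T)-1)$ edges that leave a source other than the root. For nontrivial $T$, this gives
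\begin{equation}
q^{n(T)}\theta^{m(T)}=\nu(T)\,q^{n(T)}\prod_e(18\theta)^{1-L(e)}
\leq q\,\nu(T)\big(q(18\theta)^{15}\big)^{n(T)-1}\leq q\,\nu(T).
\end{equation}
We sum this using Lemma~\ref{L:nu}. The trivial contour contributes another $q$.
\end{proof}

\subsection{Contours along a path}\label{S:string}

\begin{proof}[Proof of Theorem~\ref{T:sparse}]
Set $q:=\sqrt{2p}$, $\lambda:=12^{1/\eps}$ and $\kappa:=24\lambda^3q$. By choosing $C$ large, we may assume that $q\leq(18\lambda^2)^{-15}$, which implies $\kappa\leq1$.

A contour $T\in\Ti^j_z$ is present with probability at most $q^{n(T)}$. Indeed, at least half of its sinks are mapped to points $u$ with the same parity of $u_j$. For these points the pairs $\{u,u-e_j\}$ are disjoint, and each pair must meet $F$.

By a \emph{bead} at $u$ we mean a triple $(j,z,T)$, where $z$ is $u$ or a parent of $u$, and $T\in\Ti^j_z$. Its \emph{length} is $2m(T)+3$. By Theorem~\ref{T:pres}, each spoiled vertex has a bead that is present. There are at most 12 choices for $(j,z)$, so Lemma~\ref{L:Pei} with $\theta=\lambda^2$ gives
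\begin{equation}\label{bead}
\sum_{\text{beads at }u}q^{n(T)}\lambda^{2m(T)+3}\leq\kappa.
\end{equation}
In particular, each vertex is spoiled with probability at most $\kappa$.

All vertices of $T$ are mapped to levels between $|z|-2m(T)$ and $|z|$. Therefore, the presence of a bead of length $l$ at $u$ depends only on the faults on the levels $|u|-l+1,\ldots,|u|$.

Let $|v|=N$, and suppose that some path from $v$ contains more than $\eps N$ spoiled vertices. We extend it to the origin and walk along it. At the first spoiled vertex we choose a present bead. If its length is $l$, we skip that vertex and the next $l-1$, and then continue in the same way. We obtain a nonempty collection of present beads whose lengths add up to more than $\eps N$ and whose ranges of levels are disjoint.

For any fixed collection with disjoint ranges, the beads are present independently. We take a union bound over the at most $3^N$ paths and over all such collections of total length more than $\eps N$. We multiply each term by $\lambda^{(\text{total length})-\eps N}\geq1$ and then drop the restrictions on the ranges and the total length. By (\ref{bead}), the probability that some path from $v$ contains more than $\eps N$ spoiled vertices is at most
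\begin{equation}
3^N\lambda^{-\eps N}\big((1+\kappa)^{N+1}-1\big)\leq4^{-N}2^{N+1}\kappa=2\kappa\,2^{-N}.
\end{equation}
Since $\sum_{v\in\N^3}2^{-|v|}=8$, the left-hand side of (\ref{sparse}) is at most $17\kappa$.
\end{proof}

\section{Two saddles}\label{S:rules}

\subsection{The rules}

From now on $\eps:=10^{-4}$, and \emph{sparse} means $\eps$-sparse. A \emph{run} of a rule with fault set $F$ is a configuration on $\N^3$ that satisfies the equations of the rule at every vertex outside $F$. Nothing is assumed at the faults. For a function $Y$ on $\N^3$ and an interior vertex $u$, we write $\maj_uY$ for the majority of the values of $Y$ at the parents of $u$.

The \emph{majority rule} is given by the gates of Theorem~\ref{T:maj}. We denote its configuration by $M$. Our second rule has seven bits per vertex: three \emph{clocks} $K_i$, three \emph{comparators} $C_i$, and a \emph{memory} $M$. We associate with each $i\in\{1,2,3\}$ a partner $i'$, by setting
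\[
1':=2,\qquad 2':=1,\qquad 3':=2,
\]
and we let $i''$ be the index that differs from $i$ and $i'$.

\begin{defi}\label{D:rule}
The \emph{comparator rule} consists of the following equations. At an interior vertex $u$,
\begin{align}
K_i(u)&=1-\big(K_i(u-e_i)\vee K_i(u-e_{i'})\big),\label{K}\\
C_i(u)&=\begin{cases}C_i(u-e_i)&\text{if }K_i(u)=1,\\ \maj_uC_i&\text{if }K_i(u)=0,\end{cases}\label{C}\\
M(u)&=\begin{cases}0&\text{if }\big(C_1(u),C_2(u),C_3(u)\big)=(1,0,1),\\ \maj_uM&\text{otherwise.}\end{cases}\label{M}
\end{align}
The clocks are zero on all faces. The comparator $C_i$ is one on face $i$ and zero on the other two faces. The memory satisfies $M(u)=M(u-e_2)\vee M(u-e_3)$ on face 1, is zero on face 2, and is one on face 3. On the axes, $M$ is the negation of its value at the parent. No other values are prescribed.
\end{defi}

In the first case of (\ref{M}) we say that $u$ is \emph{reset}. The main result of this section is deterministic. Recall the vertices $w_n$ from (\ref{wn}).

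\begin{proposition}[The saddle keeps the bit]\label{P:keep}
Consider a run of the majority rule or of the comparator rule with a sparse fault set. If $n\geq25$ and $w_n$ is not spoiled, then $M(w_n)=M(0,1,1)$.
\end{proposition}

In the next three subsections we fix such a run and set $s:=M(0,1,1)$.

\subsection{The first levels}

Applying sparseness to paths with a single vertex, we see that there are no spoiled vertices below level $10^4$. In particular there are no faults there. Let
\[
W:=\{u\in\N^3:u_2\geq1,\text{ and }u_1\geq u_2\text{ or }u_3>u_2\}.
\]
Each vertex of $W$ is interior or lies on face 1 or face 3.

\begin{lemma}[The first levels]\label{L:start}
Let $|u|<10^4$. If $s=1$ and $u\in W$, then $M(u)=1$. If $s=0$ and $u$ is interior, then $M(u)=0$.
\end{lemma}

\begin{proof}
All vertices in this proof lie below level $10^4$, and all inductions are on the level. We first collect some facts about the comparator rule. In the interior, (\ref{K}) shows that $K_i(u)=1$ if and only if $u_i+u_{i'}$ is even. We claim that in the interior
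\begin{equation}\label{exact}
C_i(u)=1_{\{u_i\leq u_{i'}\}}.
\end{equation}
This formula holds on faces $i$ and $i'$. If $u_i+u_{i'}$ is even, then $u_i-1\leq u_{i'}$ is equivalent to $u_i\leq u_{i'}$. If the sum is odd and $u_i<u_{i'}$, then the parents in directions $i$ and $i'$ carry ones. If it is odd and $u_i>u_{i'}$, then the parents in directions $i'$ and $i''$ carry zeros. This proves (\ref{exact}) by induction. It follows that an interior vertex is reset if and only if it lies outside $W$. Next, $s=1-M(0)$ and $M(0,2,0)=M(0,0,2)=1-s$. Hence $M(0,2,1)=M(0,1,2)=1$, and $M=1$ on all of face 1, except possibly at $(0,1,1)$.

We now treat both rules together. Let $s=1$. Then $M=1$ at $(0,1,1)$ and at all vertices of $W$ that lie on a face. Let $u\in W$ be interior. If $u_2\geq2$, then $W$ contains $u-e_2$ and at least one of $u-e_1$ and $u-e_3$. If $u_2=1$, then $u-e_3\in W$, and $u-e_1$ lies in $W$ or equals $(0,1,1)$. By induction, $M(u)=1$.

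Let $s=0$ and let $u$ be interior. By induction, $M(u-e_2)=0$, and a second parent carries a zero if $u_1\geq2$ or $u_3\geq2$. The vertex $(1,1,1)$ has the parent $(0,1,1)$, which carries a zero. There remains $u=(1,u_2,1)$ with $u_2\geq2$. Under the comparator rule it is reset, and under the majority rule $M(u-e_3)=0$.
\end{proof}

\subsection{The comparators}

In the presence of faults, the clocks lose their phase and (\ref{exact}) fails. The next lemma shows that a rough form of it survives.

\begin{lemma}[Rough comparison]\label{L:comp}
Under the comparator rule, let $u\notin Z_i$ be interior.
\begin{enumerate}
\item If $u_i\geq u_{i'}+u_{i''}+2\eps|u|$, then $C_i(u)=0$.
\item If $u_{i'}>2u_i+2\eps|u|$ and $u_{i''}>\eps|u|$, then $C_i(u)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c:=C_i(u)$ and fix a direction, which we call forbidden. We construct a path from $u$ on which $C_i=c$, and stop it when it reaches a face. Suppose that we are at an interior vertex $x\notin Z_i$.

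If $K_i(x)=0$, then two parents of $x$ have the value $c$, and by (\ref{Z}) at most one parent lies in $Z_i$. We make a \emph{free step} to a parent outside $Z_i$ with the value $c$. If $x$ is not spoiled, then we have two choices and we avoid the forbidden direction.

If $K_i(x)=1$, then we make a \emph{forced step} to $x':=x-e_i$. By (\ref{K}) and (\ref{C}), $K_i(x')=0$ and $C_i(x')=c$. Since $x'+e_i\notin Z_i$, (\ref{Z}) shows that $x'\notin F$ and that at most one parent of $x'$ lies in $Z_i$. Unless $x'$ is on a face, we can thus make a free step from $x'$ as above.

The last vertex of the path is not a fault. So it lies on face $i$ if and only if $c=1$.

(i) Assume that $c=1$ and forbid direction $i$. The path has $u_i$ steps in direction $i$, at most $\eps|u|$ of which are free, and at most $u_{i'}+u_{i''}-2$ other steps. No two forced steps are consecutive, so their number exceeds that of the free steps by at most one. Hence $u_i\leq u_{i'}+u_{i''}-1+2\eps|u|$, contrary to the hypothesis.

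(ii) Assume that $c=0$ and forbid direction $i''$. Let $r$ be the number of steps in direction $i''$. They all start at spoiled vertices, so $r\leq\eps|u|<u_{i''}$. The path therefore ends on face $i'$. It has $u_{i'}$ steps in direction $i'$, which form at most $u_i+r$ maximal stretches of consecutive steps.

Suppose that three consecutive steps in direction $i'$ start at $x$, $x-e_{i'}$ and $x-2e_{i'}$, and that $x$ is not spoiled. Then $K_i=0$ at these three vertices, and none of $x$, $x-e_{i'}$ and $x-e_i$ is a fault. Equation (\ref{K}) at $x$ and at $x-e_{i'}$ gives $K_i(x-e_i)=K_i(x-e_i-e_{i'})=1$. This violates the rule at $x-e_i$. So in each stretch, all steps but the last two start at spoiled vertices. We conclude that
\[
u_{i'}\leq2(u_i+r)+(\eps|u|-r)\leq2u_i+2\eps|u|,
\]
contrary to the hypothesis.
\end{proof}

\subsection{The memory}

To keep a path close to a surface, we compare two quantities and always protect the smaller one.

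\begin{lemma}[Balance]\label{L:bal}
Let $x_0,\ldots,x_\tau$ be a path. Let $(G_t)$ and $(H_t)$ be nonnegative, nonincreasing sequences with $G_0=H_0$ that drop by at most $20$ in each step. Assume that for all $t<\tau$:
\begin{enumerate}
\item $|x_t|\leq10(G_t\vee H_t)$,
\item if $x_t$ is not spoiled and $G_t\neq H_t$, then the smaller of the two does not drop in the next step.
\end{enumerate}
If $G_\tau\vee H_\tau\geq100$, then $G_\tau\wedge H_\tau\geq\frac35(G_\tau\vee H_\tau)$.
\end{lemma}

\begin{proof}
We may assume that $G_\tau<H_\tau$. Let $t$ be the last time with $G_t\geq H_t$. From time $t+1$ on, $G$ drops only in steps that start at spoiled vertices. Since $G_t\geq H_\tau\geq100$, we get
\[
G_\tau\geq G_t-20-20\eps|x_t|\geq(1-200\eps)G_t-20\geq\tfrac35H_\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:keep}]
Note that $|w_n|>1000$. We assume that $M(w_n)\neq s$ and derive a contradiction.

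\medskip\noindent\emph{The case $s=1$.} We construct a path from $w_n$ on which $M=0$, and apply Lemma~\ref{L:bal} to the values of $G:=v_1\vee v_3$ and $H:=20v_2$ at its vertices $v$. At an unspoiled vertex with $H\leq G$, we will avoid direction 2. At an unspoiled vertex with $G<H$, we will avoid a direction $i\in\{1,3\}$ with $v_i=G$. Conditions (i) and (ii) of the lemma then hold.

Suppose that the path has been constructed up to an unspoiled vertex $v$ with $|v|\geq1000$. By Lemma~\ref{L:bal},
\begin{equation}\label{cone}
\tfrac3{100}G\leq v_2\leq\tfrac1{12}G,\qquad\text{and hence}\qquad\eps|v|\leq\tfrac1{4000}G.
\end{equation}
It follows that $U:=\{u\in\N^3:u\leq v,\ |v-u|\leq\eps|v|\}$ is contained in $W$. If $|v|=1000$, then $M(v)=0$ contradicts Lemma~\ref{L:start}. If $|v|>1000$, we claim that there is a $j$ such that
\begin{equation}\label{two}
\text{each $u\in U\setminus Z_j$ with $M(u)=0$ has two parents with $M=0$.}
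\end{equation}
Such a vertex $u$ is not a fault. Under the majority rule it must be interior, by (\ref{bdry}), so any $j$ will do. Under the comparator rule it cannot lie on face 3, and if it lies on face 1, then both its parents carry zeros. It remains to choose $j$ so that no interior $u\in U\setminus Z_j$ is reset. We use (\ref{cone}) and Lemma~\ref{L:comp}.
\begin{itemize}
\item If $v_3\leq G/2$, then $u_1-u_2-u_3\geq G/4$. We take $j=1$ and get $C_1(u)=0$.
\item If $v_1\leq G/2$, then in the same way $j=3$ gives $C_3(u)=0$.
\item Otherwise, $u_1-2u_2\geq G/4$ and $u_3\geq G/4$. We take $j=2$ and get $C_2(u)=1$.
\end{itemize}
This proves (\ref{two}).

We now step from $v$ to a parent with $M=0$, avoiding the prescribed direction. This parent is not in $Z_j$, since $v$ is not spoiled. As long as the current vertex is spoiled, it lies in $U$, by sparseness. By (\ref{two}) and (\ref{Z}), we can then step to a parent outside $Z_j$ with $M=0$. In this way we arrive at another unspoiled vertex, at the latest on level 1000. Repeating this, we reach level 1000, which we have shown to be impossible.

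\medskip\noindent\emph{The case $s=0$.} Under both rules, an interior vertex $u\notin F$ with $M(u)=1$ has two parents with $M=1$. By (\ref{Z}), we can therefore follow a path from $w_n$ on which $M=1$ and that stays outside $Z_1$, until it reaches a face. At each unspoiled vertex we can avoid one direction.

At first, we avoid the direction of the smaller of the first and third coordinates. Let $v$ be the first vertex of the path that lies on a face, or on level 1000, or satisfies $v_2>8m$, where $m:=v_1\vee v_3$. All earlier vertices $x$ satisfy $1000<|x|\leq10(x_1\vee x_3)$. So $m\geq100$, and Lemma~\ref{L:bal}, applied to the first and third coordinates, gives $v_1\wedge v_3\geq3m/5$. As $M(v)=1$ and $v\notin F$, the vertex $v$ is not on face 2. It is thus interior, and by Lemma~\ref{L:start} it is not on level 1000. We conclude that
\begin{equation}\label{kite}
\tfrac35m\leq v_1,v_3\leq m,\qquad 8m<v_2\leq8m+8,\qquad\eps|v|\leq\tfrac1{900}m.
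\end{equation}

From $v$ on, we avoid direction 2. The second coordinate then stays above $7m$. Under the majority rule, the path ends at a vertex $u\notin F$ on face 1 or 3 with $u_2>u_1\vee u_3$. By (\ref{bdry}), $M(u)=0$, a contradiction. Under the comparator rule, the path meets an unspoiled vertex $u$ at most $\eps|v|$ steps after $v$. By (\ref{kite}), $m/2\leq u_1,u_3\leq m$ and $u_2>7m$. Lemma~\ref{L:comp} gives $C_1(u)=C_3(u)=1$ and $C_2(u)=0$. So $u$ is reset and $M(u)=0$, again a contradiction.
\end{proof}

\subsection{From rules to gates}\label{S:gates}

In each of the next proofs, we exhibit a run whose faults are independent and have probability $O(\delta)$. By Theorem~\ref{T:sparse} and Proposition~\ref{P:keep}, we then have, uniformly in $n\geq25$,
\begin{equation}\label{concl}
\P\big[F\text{ is sparse and }M(w_n)=M(0,1,1)\big]\geq1-C\sqrt\delta.
\end{equation}
When $F$ is sparse, $M(0,1,1)$ equals $M(0)$ under the majority rule and $1-M(0)$ under the comparator rule. Since $\err_k(\delta)$ is monotone in $k$, it suffices to bound it along a sequence of levels.

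\begin{proof}[Proof of Theorem~\ref{T:maj}]
Let $F$ be the set of vertices with a flipped incoming edge. Then $M:=X$ is a run of the majority rule, and (\ref{concl}) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:alph}]
It suffices to treat $d=3$. Let $\Sigma$ be the disjoint union of $\{0,1\}$ and $\{0,1\}^7$. The gates $f_1$ and $f_2$ read every letter from $\{0,1\}^7$ as zero, and compute the negation and the OR, respectively. The gate $f_3$ first converts its inputs to $\{0,1\}^7$. If its $i$-th input is a bit $b$, it is replaced by the seven values that Definition~\ref{D:rule} prescribes on face $i$, with memory $b$ in the case $i=1$. Then $f_3$ evaluates (\ref{K})--(\ref{M}).

In the interior, let $(K_1,K_2,K_3,C_1,C_2,C_3,M):=X$. At the origin, on the axes and on face 1, let $M:=X$. Give all other bits on the faces their prescribed values. This is a run of the comparator rule, whose faults are the vertices with a corrupted incoming edge. So (\ref{concl}) applies.
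\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:face}]
It suffices to treat $d=6$. We write the vertices as pairs $(u,a)$ with $u,a\in\N^3$, and place the seven bits of the comparator rule at $u$ on the vertices $(u,a)$ as follows:
\[
\begin{array}{c|ccccccc}
a&100&010&001&110&011&101&111\\ \hline
\text{bit}&K_1&K_2&K_3&C_1&C_2&C_3&M
\end{array}
\]
Then $K_i(u)$ sits on a parent of $C_i(u)$, each $C_i(u)$ sits on a parent of $M(u)$, and each bit at $u-e_i$ sits on a parent of the same bit at $u$. Every equation of Definition~\ref{D:rule} is thus a gate at the corresponding vertex $(u,a)$, and it depends only on the support of $(u,a)$. For all supports not covered by this, including those with $u=0$, we let the gate copy its first input.

Let $u$ be a fault if an edge into one of the eight vertices $(u,a)$ with $a\in\{0,1\}^3$ is flipped. These events are independent and have probability at most $48\delta$. If $0$ is not a fault, then $M(0)=X(0)$. So (\ref{concl}) applies.
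\end{proof}

\section{Homogeneous gates}\label{S:sim}

\subsection{Simulation}

Theorem~\ref{T:hom} will follow from the next proposition, which says that homogeneous gates can imitate face-homogeneous ones at the cost of extra dimensions.

\begin{proposition}[Simulation of face-homogeneous gates]\label{P:sim}
Let $k\geq3$ and $d:=3k^2+3k+2$. Let $(g_J)$ be face-homogeneous gates on $\N^k$, indexed by the nonempty supports $J\subset\{1,\ldots,k\}$. Then there exist homogeneous gates on $\N^d$, an injective map $\iota:\N^k\to\N^d$, and a random set $F'\subset\N^k$ that contains the vertices independently, each with probability at most $d3^d\delta$, such that $Y(u):=X(\iota(u))$ satisfies:
\begin{enumerate}
\item if $u\notin F'$ has support $J\neq\emptyset$, then $Y(u)=g_J\big((Y(u-e_r))_{r\in J}\big)$,
\item if $0\notin F'$, then $Y(0)=1-X(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
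We apply Proposition~\ref{P:sim} to the gates from the proof of Theorem~\ref{T:face}. Here $k=6$, so $d=128$. Let $u\in\N^3$ be a fault if $(u,a)\in F'$ for some $a\in\{0,1\}^3$. Then $Y$ defines a run of the comparator rule with independent faults of probability $O(\delta)$, and $M(0)=1-X(0)$ unless $0$ is a fault. The theorem follows from (\ref{concl}).
\end{proof}

\subsection{Definition of the gates}

When a coordinate is zero, the inputs from all later coordinates move one place to the left. We put a marker behind each coordinate of $u$, so that the gate can see how far things have moved. Let $\beta$ be the string $(1^k,2,1^k,2,1^k)$, where $1^k$ stands for $k$ ones, and set
\begin{equation}
\iota(u):=(2,1,u_1,\beta,u_2,\beta,\ldots,u_k,\beta)\in\N^d.
\end{equation}
We call the coordinates occupied by the $r$-th copy of $\beta$ \emph{block $r$}. If $\pi_r$ is the index of its first 2, then block $r$ consists of the indices $\pi_r-k,\ldots,\pi_r+2k+1$. Its \emph{marker} consists of the indices $\pi_r,\ldots,\pi_r+k+1$. The coordinate $u_r$ has index $\pi_r-k-1$.

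Set $\ell_0:=d-k$. For $\ell\geq\ell_0-1$, let $h_\ell\in\{0,1\}$ be the parity of $\ell-\ell_0+1$, so that $h_{\ell_0-1}=0$ and $h_{\ell_0}=1$. For $\ell<\ell_0$, we define
\begin{equation}\label{short}
f_\ell(x):=x_1\quad(\ell\leq\ell_0-3),\qquad f_{\ell_0-2}(x):=1-x_1,\qquad f_{\ell_0-1}(x):=x_1\wedge x_2.
\end{equation}

Now let $\ell\geq\ell_0$ and $x\in\{0,1\}^\ell$. We call $t\in\{0,\ldots,k\}$ a \emph{match} for block $r$ if
\begin{equation}\label{match}
x_{\pi_r-t}=x_{\pi_r-t+k+1}=h_\ell\quad\text{and}\quad x_{\pi_r-t+i}=1-h_\ell\quad(1\leq i\leq k).
\end{equation}
These conditions involve only the \emph{window} $\{\pi_r-k,\ldots,\pi_r+k+1\}$, which is contained in $\{1,\ldots,\ell_0\}$. A block has at most one match, since of two such patterns, one would begin strictly inside the other.

Suppose that each block $r$ has a match $t_r$, and that $t_r-t_{r-1}\in\{0,1\}$ for all $r$, where $t_0:=0$. Then we set $J:=\{r:t_r=t_{r-1}\}$ and
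\begin{equation}\label{long}
f_\ell(x):=\begin{cases}g_J\big((x_{\pi_r-k-1-t_r})_{r\in J}\big)&\text{if }J\neq\emptyset,\\ x_1&\text{if }J=\emptyset.\end{cases}
\end{equation}
In all other cases, we set $f_\ell(x):=h_\ell$.

\subsection{Reading the markers}

\begin{proof}[Proof of Proposition~\ref{P:sim}]
For $u\in\N^k$, let $Q(u)$ be the set of all $v\in\N^d$ with $v\leq\iota(u)$ that agree with $\iota(u)$ in the $k$ coordinates holding $u_1,\ldots,u_k$. These sets are disjoint and have at most $3^d$ elements each. Let $F'$ be the set of all $u$ for which some edge into a vertex of $Q(u)$ is flipped. Its law is as claimed. We fix $u\notin F'$, and write $\ell(v)$ for the number of nonzero coordinates of $v$.

\medskip\noindent\emph{Step 1. If $v\in Q(u)$ begins with $(2,1)$ and $\ell(v)=\ell_0-1$, then $X(v)=0$.} Write $v=(2,1,\rho)$. By (\ref{short}),
\[
X(v)=X(1,1,\rho)\wedge X(2,0,\rho)\leq X(1,0,\rho)\wedge\big(1-X(1,0,\rho)\big)=0.
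\]

\medskip\noindent\emph{Step 2.} Call $v\in Q(u)$ \emph{damaged} if it begins with $(2,1)$ and differs from $\iota(u)$ on the marker of some block $r$. We claim that each damaged $v$ with $\ell(v)\geq\ell_0-1$ satisfies $X(v)=h_{\ell(v)}$.

We use induction on $|v|$. By Step 1, we may assume that $\ell:=\ell(v)\geq\ell_0$. Then $v$ has at most $k$ zero coordinates, so its $i$-th input comes through a coordinate with index between $i$ and $i+k$. All inputs in the window of block $r$ therefore come through coordinates of block $r$. The corresponding parents are again damaged. They have $\ell$ nonzero coordinates if the coordinate of $v$ in question is 2, and $\ell-1$ if it is 1. By induction, the input equals $h_\ell$ in the first case and $1-h_\ell$ in the second. A match would thus require two twos in block $r$ with exactly $k$ nonzero coordinates between them. This is impossible, since the marker is not intact. Hence $X(v)=h_\ell$.

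\medskip\noindent\emph{Step 3.} The vertex $\iota(u)$ has at least $\ell_0$ nonzero coordinates, and its parents through marker coordinates are damaged. By Step 2, the number
\[
t_r:=\big|\{i\leq r:u_i=0\}\big|
\]
is a match for block $r$, and hence the only one. So the set $J$ in (\ref{long}) is the support of $u$. For $r\in J$, the input with number $\pi_r-k-1-t_r$ comes from $\iota(u-e_r)$. This proves (i). For $u=0$, it shows that $Y(0)=X(v^*)$, where $v^*:=\iota(0)-e_1$.

\medskip\noindent\emph{Step 4.} Let $u=0$. By (\ref{short}), all $v\in Q(0)$ with $\ell(v)\leq\ell_0-3$ carry the bit $X(0)$. Applying $f_{\ell_0-2}$ and then $f_{\ell_0-1}$, we see that
\begin{equation}\label{chan}
X(v)=1-X(0)
\end{equation}
for each $v\in Q(0)$ with $\ell(v)=\ell_0-1$ whose first two nonzero coordinates equal 1. This includes all parents of $v^*$ through a coordinate that equals 1.

If $X(0)=0$, then each window of $v^*$ contains at most two inputs that are zero. Since $k\geq3$ and $h_{\ell_0}=1$, there is no match, and $X(v^*)=1$.

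If $X(0)=1$, then (\ref{chan}) shows that the conclusion of Step 1 also holds for vertices that begin with $(1,1)$. Steps 2 and 3 can then be repeated with $(1,1)$ in place of $(2,1)$ and $v^*$ in place of $\iota(0)$. They show that $v^*$ copies its first input, which is zero by (\ref{chan}). In both cases $X(v^*)=1-X(0)$, which proves (ii).
\end{proof}

\begin{thebibliography}{EKPS00}

\bibitem[BM94]{BM94}
J.~van den Berg and C.~Maes.
Disagreement percolation in the study of Markov fields.
\emph{Ann.\ Probab.} 22 (1994), 749--763.

\bibitem[Cir78]{Cir78}
B.S.~Cirel'son.
Reliable storage of information in a system of unreliable components with local interactions.
In: \emph{Locally Interacting Systems and Their Application in Biology}, Lecture Notes in Math.~653, Springer, 1978.

\bibitem[EKPS00]{EKPS00}
W.~Evans, C.~Kenyon, Y.~Peres, and L.J.~Schulman.
Broadcasting on trees and the Ising model.
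\emph{Ann.\ Appl.\ Probab.} 10 (2000), 410--433.

\bibitem[ES91]{ES91}
L.C.~Evans and J.~Spruck.
Motion of level sets by mean curvature.~I.
\emph{J.\ Differential Geom.} 33 (1991), 635--681.

\bibitem[Gac01]{Gac01}
P.~G\'acs.
Reliable cellular automata with self-organization.
\emph{J.\ Stat.\ Phys.} 103 (2001), 45--267.

\bibitem[JM24]{JM24}
P.~Jiradilok and E.~Mossel.
Gaussian broadcast on grids.
Preprint, 2024.

\bibitem[MMP20]{MMP20}
A.~Makur, E.~Mossel, and Y.~Polyanskiy.
Broadcasting on random directed acyclic graphs.
\emph{IEEE Trans.\ Inform.\ Theory} 66 (2020), 780--812.

\bibitem[MMP22]{MMP22}
A.~Makur, E.~Mossel, and Y.~Polyanskiy.
Broadcasting on two-dimensional regular grids.
\emph{IEEE Trans.\ Inform.\ Theory} 68 (2022). arXiv:2010.01390.

\bibitem[SST24]{SST24}
J.M.~Swart, R.~Szab\'o, and C.~Toninelli.
Peierls bounds from Toom contours.
arXiv:2202.10999. Theorem numbers are as cited in \cite{SST25}.

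\bibitem[SST25]{SST25}
J.M.~Swart, R.~Szab\'o, and C.~Toninelli.
Peierls bounds from random Toom contours.
arXiv:2501.09660, 2025.

\bibitem[Too80]{Too80}
A.L.~Toom.
Stable and attractive trajectories in multicomponent systems.
In: \emph{Multicomponent Random Systems}, Dekker, New York, 1980, 549--575.

\end{thebibliography}

\end{document}
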